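\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\wres}{\omega_{\rm res}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\begin{document}

\title{Position of the jump-rate resonance in a driven double-well potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider an overdamped Brownian particle in a quartic double well,
driven by a periodic force of amplitude $A$ and by noise of strength $D$.
Simulations have shown that its jump rate peaks at a driving frequency near
$r_k^{1/2}$, where $r_k$ is the Kramers rate. Starting from the Langevin
equation, we prove a sharp weak-noise formula for the position of the global
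maximum and for the shape of the peak. For smooth drives the formula is
uniform from $A$ of order $D$ up to any fixed subthreshold amplitude. At
fixed $A/D$ it gives the square-root law with an explicit prefactor, which
for a sinusoidal drive tends to $(48/\pi^2)^{1/4}$ as $A/D\to0$ and grows
exponentially at large $A/D$. For a stepwise drive the square-root law
fails, and the resonance lies at an explicit multiple of $r_k^{2/3}$.
\end{abstract}

\section{Introduction and earlier work}

A periodic force can greatly increase the rate at which noise carries a
particle across a barrier. Zolotaryuk, Ermakov and Christiansen \cite{zec}
simulated an overdamped particle in a driven double well and found that its
mean jump rate has a maximum as a function of the driving frequency. They
attributed it to a competition between the Kramers rate $r_k$ and the
intrawell relaxation rate $1/\gamma$. Their data suggested the law
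$\wres\simeq(r_k/\gamma)^{1/2}$, with no clear dependence on the amplitude,
and they noted that they had no rigorous theory for it.

Each side of the maximum has a well-developed description. Slow driving is
treated by a two-state master equation with frozen Kramers rates
\cite{mw,tmshl,casado}. Fast driving is treated by the logarithmic
susceptibility \cite{sdg} and by weak-noise methods at finite amplitude
\cite{lrh,ms,rdg,dr}. Kim, Talkner, Lee and H\"anggi \cite{ktlh} proposed a
rate description that covers both sides. Berglund \cite{berglund} proved an
Eyring--Kramers law with the period-averaged rate, in a range of
exponentially small frequencies and for a drive with some phase noise.

The related effect of resonant activation \cite{dg} has been analysed for
randomly fluctuating barriers \cite{ph,rbh}. The closest result known to us
is that of Bogu\~n\'a, Porr\`a, Masoliver and Lindenberg \cite{bpml}. From a
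truncated series for the mean first-passage time over a randomly flipping
triangular barrier, they found a resonant flipping rate with half the
Arrhenius exponent. They also discussed periodic switching of that barrier.

These results do not locate the maximum seen in \cite{zec}. The difficulty is
that it sits on a very flat plateau. Near the maximum, doubling the frequency
changes the jump rate by a \emph{relative} amount of order $r_k$. This is
exponentially smaller than the error of Kramers' formula, even after any
finite number of corrections in powers of the noise strength.

In this paper we control the frequency dependence of the jump rate to that
accuracy for the Langevin equation itself. We prove the square-root law, find
its prefactor and its dependence on the amplitude, and show that the exponent
changes for a stepwise drive.

\section{The model}

We use the model of \cite{zec}, with time measured in units of $\gamma$:
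\begin{equation}
\dot X=-V'(X)+E(t)+\xi(t),\qquad V(x)=\tfrac14(x^2-1)^2 .
\end{equation}
Here $\xi$ is Gaussian white noise with correlation $2D\delta(t-t')$, and
\begin{equation}
E(t)=Af(\omega t),\qquad f(\theta)=\tanh(\mu\sin\theta)/\tanh\mu .
\end{equation}
The parameter $\mu\in[0,\infty]$ is fixed. Its extreme values give
$f=\sin\theta$ and $f={\rm sgn}\sin\theta$. We have
$f(\theta+\pi)=-f(\theta)$ and $f(\pi-\theta)=f(\theta)$. For $\mu<\infty$
the only maximum of $f$ is at $\pi/2$, and $f''(\pi/2)<0$. Angular brackets
denote the average over a period.

The inflection points of $V$ are $\pm c$, with $c=1/\sqrt3$. For
$|E|<A_c=2/(3\sqrt3)$ the tilted potential $U_E=V-Ex$ has critical points
$x_-(E)<-c<x_0(E)<c<x_+(E)$. The Kramers rate out of the left well is
\begin{equation}
r(E)=\frac{\sqrt{V''(x_-)|V''(x_0)|}}{2\pi}\,
e^{-[U_E(x_0)-U_E(x_-)]/D}.
\end{equation}
We put $r_k=r(0)$, $R=r(A)$ and $a=A/D$. We let $D\to0$ with
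\begin{equation}\label{range}
a_0D\le A\le A_0 ,
\end{equation}
where $a_0>0$ and $A_0<A_c$ are arbitrary constants. Thus $R$ is
exponentially small in $1/D$.

Let $\sigma(t)=\pm1$ record which of the points $\pm\ell$ was visited last.
A \emph{jump} is a change of $\sigma$. We allow any threshold with
\begin{equation}\label{ell}
c\le\ell\le\min\{1,\ x_+(-A)+\sqrt D\}.
\end{equation}
In particular, $\ell=1$ is allowed whenever $A\le\sqrt D$. The one-period
transition kernel of $(X,\sigma)$ satisfies Doeblin's condition and is
continuous in $\omega$. So there is a unique periodic regime, and the
long-time number of jumps per unit time, $\bar n(\omega)$, exists and is
continuous for $\omega>0$.

One more quantity is needed. The uphill path $\dot x=U_E'(x)$ passes the
point $x\in(x_-,x_0)$ at a time $t_E(x)$, and $\Sigma(E)$ measures the spread
of these times:
\begin{equation}
t_E(x)=\int_{-c}^x\frac{dz}{U_E'(z)},\qquad
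\Sigma(E)=\min_s\int_{x_-}^{x_0}[t_E(x)-s]^2dx .
\end{equation}
For $E=0$ we have $t_0=\frac12\ln[(1-x^2)/x^2]+{\rm const}$. If $x$ is
uniform on $(-1,0)$, then $x^2$ has the beta law with parameters
$(\frac12,1)$. Hence, in terms of the trigamma function,
\begin{equation}\label{sigma0}
\Sigma(0)=\tfrac14[\psi'(\tfrac12)+\psi'(1)]=\pi^2/6 .
\end{equation}

All estimates are uniform in (\ref{range}) and (\ref{ell}). The letters $C$
and $\beta$ denote positive constants. We write $u\sim v$ if $u/v\to1$, and
$u\asymp v$ if $\beta\le u/v\le C$. We write $u=O^*(v)$ if $|u|\le D^{-N}v$
for some fixed $N$, and $u=o^*(v)$ if $u=O(D^Nv)$ for every $N$. To prove a
uniform limit it suffices to treat sequences of parameters, and we pass to
subsequences freely.

\section{Position of the resonance}

\subsection{Main results}

Let $\rho(\theta)=r(Af(\theta))$ and $\bar r=\av\rho$, and define
\begin{equation}\label{KM}
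G(\theta)=\int_{\pi/2}^{\theta}[\rho(u)-\rho(u+\pi)]\,du,\qquad
K=\av{\rho G^2},\qquad M=-\tfrac12a\Sigma(A)\av{\rho f''}.
\end{equation}

\begin{theorem}\label{th1}
Let $\mu<\infty$. For small $D$ the jump rate attains its maximum over
$0<\omega<\infty$, and every maximizer satisfies
\begin{equation}
\wres\sim(K/M)^{1/4}.
\end{equation}
There is a number $n_0\sim\bar r$, independent of $\omega$, such that
\begin{equation}\label{shape}
n_0-\bar n(\omega)\sim\frac K{\omega^2}+M\omega^2
\qquad\text{uniformly for }R^{3/4}\le\omega\le R^{1/4}.
\end{equation}
\end{theorem}

\begin{theorem}\label{th2}
Let $\mu=\infty$, let $a=A/D$ be fixed, and put
\[
\Lambda(a)=\int_0^1\frac{\cosh a-\cosh[a(2y-1)]}{y(1-y^2)}\,dy .
\]
Then (\ref{shape}) holds with $M\omega^2$ replaced by
$r_k\Lambda(a)\omega/\pi$. For small $D$ the maximum over $0<\omega<\infty$
is attained, and every maximizer satisfies
\begin{equation}\label{twothirds}
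\wres\sim\left[\frac{2\pi^3\cosh a\,\sinh^2a}{3\Lambda(a)}\right]^{1/3}
r_k^{2/3}.
\end{equation}
\end{theorem}

The term $K/\omega^2$ describes the depletion of the shallower well during a
half-period. The other term describes the loss caused by the change of the
force during a jump. The plateau height $\bar r$ is the familiar adiabatic
one.

We record the sizes of these quantities. If $a$ is bounded, then
$\rho\sim r_ke^{af}$. For $\mu<\infty$ we also have
$-\av{e^{af}f''}=a\av{e^{af}f'^2}>0$. If $\mu<\infty$ and $a\to\infty$, then
$\rho$ concentrates at $\pi/2$, where $G$ rises from $-\pi\bar r$ to
$\pi\bar r$. With $d=x_0(A)-x_-(A)$ and $f_2=|f''(\pi/2)|$, Laplace's method
gives
\begin{equation}\label{large}
\bar r\sim\frac R{\sqrt{2\pi adf_2}},\qquad
K\sim\frac{\pi^2}3\bar r^3,\qquad M\sim\tfrac12af_2\Sigma(A)\bar r .
\end{equation}
So $\bar r\asymp R/\sqrt a$ and $K\asymp\bar r^3$ in both theorems, and
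$M\asymp a\bar r$ in Theorem \ref{th1}.

In Sections \ref{s:red}--\ref{s:slow}, which apply to both theorems, we split
$\bar n$ into a regular function $\nu(\omega)$ and a depletion term. In
Section \ref{s:fast} we compute $\nu$ up to an error $o^*(R)$. This error is
far larger than the variation of $\bar n$ near its peak. However, the
regularity of $\nu$ lets us read off its curvature at a polynomially small
frequency and then use it at exponentially small ones.

\subsection{Reduction to two states}\label{s:red}

Put $h(y)=U_A(\min\{y,x_0(A)\})-U_A(x_-(A))$, so that $e^{-h(c)/D}\asymp R$.

\begin{lemma}\label{l1}
The following statements and their mirror images hold for any force with
$|E(t)|\le A$ and any $L\ge1$.
\begin{itemize}
\item[(a)] Except with probability $Le^{-\beta/D}$, a path started at
$x\le-c$ stays below $c$ up to time $L$ and lies in $[-2,-c]$ during $[C,L]$.
\item[(b)] A path started at $-1$ reaches $y\in[-c,c]$ by time $L$ with
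probability $O^*(Le^{-h(y)/D})$. It reaches $-2$ by time $L$ with probability
$O^*(Le^{-1/D})$.
\item[(c)] A path started at $x\ge c$ visits $[\ell,\infty)$ by time $D^{-2}$
with probability $1-o(1)$.
\item[(d)] A path started in $(-c,c)$ leaves it by time $D^{-2}$ with
probability $1-o(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Comparison of paths with the same noise reduces (a)--(c) to the constant
forces $\pm A$, where they are classical. Statement (a) is the exponential
bound on exit from a neighbourhood of a stable point \cite{fw}, together with
the fact that the cubic drift brings a path in from infinity in bounded time.

For (b), the generator maps the positive function
\[
u(x)=D^{-1}\int_{-\infty}^xdy\int_{-\infty}^ye^{[U_A(y)-U_A(z)]/D}dz
\]
to $1$. Dynkin's formula bounds the probability by $[L+u(-1)]/u(y)$, and
Laplace's method finishes the estimate. The point $-2$ is treated in the same
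way. In (c) the path with force $-A$ comes within $O(\sqrt D)$ of $x_+(-A)$
in time $O(\ln D^{-1})$. On the scale $\sqrt D$ it then converges to a
recurrent Ornstein--Uhlenbeck process.

For (d), add the constant force $2cD$ during a time $1/D$, keeping the same
noise. Since $-V'$ increases on $(-c,c)$, the old and new paths separate at
speed at least $2cD$ while both are inside. So they cannot both stay inside.
By Girsanov's theorem their laws have relative entropy $c^2=1/3$. By
Pinsker's inequality their probabilities of staying differ by less than
$1/2$. Each is therefore at most $3/4$, and we iterate.
\end{proof}

Let $q(x,t)$ be the probability that a path started from $x$ at time $t$
leaves $(-c,c)$ through $c$. Set $q=0$ for $x\le-c$ and $q=1$ for $x\ge c$.
Put $T_0=4D^{-2}$, $J=\lceil D^{-2}\rceil$ and $T=JT_0$. Then $T=O^*(1)$,
while $2^{-J}$ is smaller than every power of $R$.

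\begin{lemma}\label{l2}
Let $P^\pm$ be the law of $(X,\sigma)$ at time $t$ when it starts from
$(\pm1,\pm1)$ at time $t-T$. For any law at time $t-T$, the law at time $t$
is within $O(2^{-J})$ in total variation of $pP^++(1-p)P^-$, for some real
$p$ with $|p|\le8$.
\end{lemma}

\begin{proof}
The distance between two independent paths in $[-2,-c]$ has nonpositive
drift, by convexity of $V$, and variance rate $4D$. Hence they meet by time
$D^{-2}$ with probability $1-o(1)$. By Lemma \ref{l1}, during a step of
length $T_0$ any path leaves the barrier, acquires the label of the well it
enters, and couples with a path started from the corresponding state
$(\pm1,\pm1)$, all with probability $1-o(1)$. So the one-step law from
$(x,\sigma)$ is uniformly within $o(1)$ of the mixture of these two reference
laws with weights $q$ and $1-q$.

Let $\zeta_j$ be a signed measure of mass zero after $j$ steps, and let
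$\alpha_j=\int q\,d\zeta_j$, with $q$ taken at the corresponding time. Then
\[
\alpha_{j+1}=\alpha_j+o(1)\|\zeta_j\|,\qquad
\|\zeta_{j+1}\|\le2|\alpha_j|+o(1)\|\zeta_j\| .
\]
Thus the cone $|\alpha_j|>\|\zeta_j\|/8$ is invariant, and outside it
$\|\zeta_{j+1}\|\le\|\zeta_j\|/2$.

Let $\delta_\pm$ be the unit masses at $(\pm1,\pm1)$. The measure
$\delta_+-\delta_-$ starts in the cone and has final norm at least $1$, by
(a). For it, therefore, $|\alpha_J|>1/8$. Given an initial law $P$, we can
then choose $|p|\le8$ so that $\zeta_0=P-p\delta_+-(1-p)\delta_-$ has
$\alpha_J=0$. This measure never enters the cone, so its norm is at least
halved at every step.
\end{proof}

Let $N_+$ and $N_-$ count the jumps to the right and to the left in
$[t,t+1]$, and let $\bar\sigma=\int_t^{t+1}\sigma\,ds$. Put
$m=\EE\bar\sigma$ and $n=\EE(N_++N_-)$. Then $\dot m=2\EE(N_+-N_-)$, and
$\bar n=\av n$ in the periodic regime.

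Write $\EE^\pm$ for expectation with the initial states of Lemma \ref{l2}. By
(a), after any jump a further jump within time $T+1$ has probability
$o^*(1)$. So $N_\pm$ have bounded moments for every initial state. With (b)
we get
\[
\kappa_\pm:=\EE^\mp N_\pm=O^*(R),\qquad \EE^\pm N_\pm=o^*(R),\qquad
\EE^\pm\bar\sigma=\pm1+o^*(1).
\]
By Lemma \ref{l2}, $\EE=p\EE^++(1-p)\EE^-$ on these observables, up to
$O(2^{-J})$. We use the equation for $m$ to eliminate $p$. For any initial
law, and at least a time $T$ after the start, this gives
\begin{equation}\label{two}
\dot m=\Delta-Sm+O(2^{-J}),\qquad
n=\tfrac12[\tilde S-(\Delta+\Gamma)m]+O(2^{-J}),
\end{equation}
where
\begin{equation}\label{coef}
S,\tilde S=\kappa_++\kappa_-+o^*(R),\qquad
\Delta=\kappa_+-\kappa_-+o^*(R),\qquad \Gamma=o^*(R).
\end{equation}
These coefficients are linear in the four expected jump numbers and rational
in $\EE^\pm\bar\sigma$, with denominator
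$\EE^+\bar\sigma-\EE^-\bar\sigma\sim2$. They depend only on the force
$Af(\theta+\omega s)$ for $-T\le s\le1$, where $\theta$ is the current phase.
They are thus defined for all real $\theta$ and $\omega$, including
$\omega=0$.

The shift $\theta\to\theta+\pi$ preserves $S,\tilde S$ and reverses the signs
of $\Delta,\Gamma$. The map $(\theta,\omega)\to(\pi-\theta,-\omega)$
preserves all four. Define
\[
\nu(\omega)=\tfrac12\av{\tilde S},\qquad
G_\omega(\theta)=-\tfrac12\int_\theta^{\theta+\pi}\Delta(u,\omega)\,du .
\]
By these symmetries $\nu$ is even in $\omega$ and $\av{\Gamma G_\omega}$ is
odd.

\begin{lemma}\label{l3}
If $\mu<\infty$, then $\nu$ is smooth and $\nu'''=O^*(R)$. If $\mu=\infty$,
then $\nu$ is affine on $[0,D^5]$. In both cases
$\av{\Gamma G_\omega}=o^*(R^2\omega)$ for $0\le\omega\le D^5$.
\end{lemma}

\begin{proof}
Let $\mu<\infty$, and let $Y$ be $N_+$, $N_-$ or $\bar\sigma$. Girsanov's
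theorem gives $\partial_\omega^j\EE^\pm Y=\EE^\pm(YH_j)$. The force does not
depend on $x$, so $H_j$ is a polynomial of degree at most $j$, with $O^*(1)$
coefficients, in at most $j$ standard Gaussian variables. Where all of these
are bounded by $1/D$ we have $H_j=O^*(1)$. The complement has probability at
most $Ce^{-1/(2D^2)}$, and there we use the Cauchy--Schwarz inequality. Thus
\[
\partial_\omega^j\EE^\pm Y=O^*\big(\EE^\pm|Y|+e^{-1/(4D^2)}\big).
\]
Each fixed $\omega$-derivative of the coefficients (\ref{coef}) is therefore
$O^*(R)$. The odd function $u(\omega)=\av{\Gamma G_\omega}$ satisfies
$u=o^*(R^2)$ and $u''=O^*(R^2)$ on the whole line. Landau's inequality
$\|u'\|_\infty^2\le4\|u\|_\infty\|u''\|_\infty$ gives $u'=o^*(R^2)$.

For $\mu=\infty$ and $\omega\le D^5$, the window $[-T,1]$ contains at most
one switch of the force. If it contains none, the coefficients have their
values at $\omega=0$. Otherwise they depend only on the position and
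direction of the switch, and the corresponding phases have measure
$2(T+1)\omega$. Both assertions follow.
\end{proof}

\subsection{The escape rate from a filled well}

Put $c'=-c+\sqrt D$. Let $\phi(x,t)$ be the periodic probability density of
the particle with reflecting walls at $-2$ and $c'$. Let $g=\partial_xq$ on
$[-c,c]$, and define
\begin{equation}
k(t)=D\,\phi(-c,t)\,g(-c,t),\qquad \bar k(\omega)=\av k .
\end{equation}
For a constant force $E$ this is
\begin{equation}\label{k0}
k_0(E)=D\Big/\int_{-2}^{c'}\!dx\int_{-c}^c\!dy\;e^{[U_E(y)-U_E(x)]/D}
\ \sim\ r(E).
\end{equation}
We set $\bar k(0)=\av{k_0(Af)}\sim\bar r$. Counting transitions by means of
$q$ is the method of transition path theory \cite{ev,hrsk}. The functions
$\phi$ and $q$ are analogues of the specific densities and localizing
functions of \cite{ktlh}.

\begin{lemma}\label{l4}
Uniformly in $\omega\ge0$ and $\theta$,
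\[
\nu(\omega)=\bar k(\omega)+o^*(R),\qquad
\kappa_\pm(\theta,0)=k_0(\pm Af(\theta))+o^*(R).
\]
Moreover, $\av{\phi(-c,\cdot)}=O^*(e^{-h(-c)/D})$.
\end{lemma}

\begin{proof}
Start from $(-1,-1)$ with a uniformly distributed phase. Take
$L=\exp(D^{-1/4})$, and let $u$ be the probability of a jump by time $L$. We
compute $u$ in two ways.

By (a), the mean number of jumps up to time $L$ is $u(1+o^*(1))$, and
$m=-1+o^*(1)$ throughout. Since $\av{\Delta+\Gamma}=0$, equation (\ref{two})
gives $u=L[\nu+o^*(R)]$. Here we used that the initial interval $[0,T+1]$
contributes $O^*(R)$, by (b).

Next let $\tau_c$ be the hitting time of $c$. For $T\le L'\le L$ the
It\^o--Tanaka formula gives
\[
I(L'):=\EE\,q(X_{L'\wedge\tau_c},L'\wedge\tau_c)
=D\,\EE\int_0^{L'\wedge\tau_c}g(-c,t)\,\delta(X_t+c)\,dt .
\]
The left side is the probability of reaching $c$ either by time $L'$ or
during the visit to $(-c,c)$ in progress at $L'$. Iterating (c) and (d), and
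using (a), we get
\[
(1-o^*(1))\,I(L-2T)-2^{-J}\le u\le I(L).
\]

Comparison of $q$ with its value for the constant force $A$ gives
$g(-c,t)=O^*(Re^{h(-c)/D})$. From any starting point, with or without the
walls, the mean local time at $-c$ during a time $s\ge1$ is $O^*(s)$. This
follows from Tanaka's formula for a function with a kink at $-c$, supported
within $\sqrt D$ of it.

Now replace the path by the reflected one. The two agree until a wall is hit.
By (b), the resulting change in $I(L')$ is
\[
O^*\big(L^2R\,e^{-[h(c')-h(-c)]/D}\big)
=O^*\big(L^2Re^{-\beta/\sqrt D}\big)=o^*(R).
\]
By (b) again, the reflected path has mean local time $O^*(e^{-h(-c)/D})$ up
to time $T+1$. From time $T$ on, its law is within $O(2^{-J})$ of $\phi$, by
the coupling in Lemma \ref{l2}. This proves the bound on $\phi$, and it gives
$I(L')=(L'-T)\bar k+O^*(R)$.

Since $T/L=o^*(1)$, the two expressions for $u$ yield $\nu=\bar k+o^*(R)$. At
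$\omega=0$ the same argument works at a fixed phase and identifies
$\kappa_+$. Symmetry gives $\kappa_-$.
\end{proof}

\subsection{The slow time scale: depletion of the wells}\label{s:slow}

\begin{proposition}\label{p1}
There are constants $N,N'$ such that $Q=\nu-\bar n$ satisfies
\begin{align}
Q&\ge D^{N'}R, && 0<\omega\le D^{-N}R,\label{q1}\\
Q&=(1+o(1))K/\omega^2+o^*(R^2), && D^{-N}R\le\omega\le R^{1/4},\label{q2}\\
Q&=O^*(R^{7/4}), && \omega\ge R^{1/4}.\label{q3}
\end{align}
\end{proposition}

\begin{proof}
Average the second equation of (\ref{two}) in the periodic regime. Also
multiply the first by $m$ and average it. This gives
\begin{equation}\label{Q}
2Q=\av{(\Delta+\Gamma)m}+O(2^{-J})=\av{Sm^2}+\av{\Gamma m}+O(2^{-J}).
\end{equation}
By uniqueness of the periodic regime, $m(\theta+\pi)=-m(\theta)$. Therefore
$m(\theta)=-(2\omega)^{-1}\int_\theta^{\theta+\pi}\dot m\,du$. It follows
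that $m=O^*(R/\omega)$, which proves (\ref{q3}).

Let $\omega\le R^{1/4}$. Inserting the last bound into the same formula gives
\[
m=G_\omega/\omega+O^*(R^2/\omega^2).
\]
Put $S_0=k_0(Af)+k_0(-Af)$ and $\Delta_0=k_0(Af)-k_0(-Af)$. Lemma \ref{l4}
and the proof of Lemma \ref{l3} give
$\av{|S-S_0|+|\Delta-\Delta_0|}=o^*(R)$. With (\ref{k0}) we get
$G_\omega=G+o(\bar r)$. If $N$ is large and $\omega\ge D^{-N}R$, the
remainder in $m$ is $o(\bar r/\omega)$. Since $K\asymp\bar r^3$, it follows
that $\av{Sm^2}\sim2K/\omega^2$. Lemma \ref{l3} gives
$\av{\Gamma m}=o^*(R^2+R^3/\omega^2)$. This proves (\ref{q2}).

Finally let $\omega\le D^{-N}R$. As $|m|\le1$, equation (\ref{Q}) gives
$2Q=\av{S_0m^2}+o^*(R)$. Choose $0\le\chi\le1$ supported in
$|\theta-\pi/2|\le D$, with $\av\chi\asymp D$ and $|\chi'|\le C/D$. On its
support $S_0\asymp\Delta_0\asymp R$, because $a\ge a_0$. Testing the equation
for $\dot m$ against $\chi$ gives
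\[
\beta DR\le\av{\chi\Delta_0}=\av{m(S_0\chi-\omega\chi')}+o^*(R).
\]
So the integral of $|m|$ over the support is at least $\beta D^{N+2}$. The
Cauchy--Schwarz inequality now gives (\ref{q1}).
\end{proof}

\subsection{The fast time scale: change of the force during a jump}
\label{s:fast}

\begin{proposition}\label{p2}
Let $\mu<\infty$.
\begin{itemize}
\item[(i)] If $a\omega^2\to0$, then $\bar k(0)-\bar k(\omega)\sim M\omega^2$.
\item[(ii)] If $\liminf a\omega^2>0$, then
$\limsup\bar k(\omega)/\bar k(0)<1$.
\end{itemize}
\end{proposition}

The proof takes the rest of this subsection.

\paragraph{An exact formula for $k$.}
Differentiate the backward equation for $q$ with respect to $x$. Since
$q_t=0$ at $\pm c$, the function $g(x,-t)$ is the periodic density of a
reflected diffusion in the inverted potential. This is Siegmund's duality
\cite{siegmund}. Both factors of $k$ thus come from a reflected diffusion
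with drift $B=-W'(x)+e(t)$, where
\[
W=V,\ \ e(t)=E(t)\ \text{ on }[-2,c'];\qquad
W=-V,\ \ e(t)=-E(-t)\ \text{ on }[-c,c].
\]
For either periodic density $\varphi$, define $F$ and $v$ by
$D\partial_x\ln\varphi=-W'+F$ and $v=e-F$. The probability current is
$v\varphi$, so $v=0$ at the walls. The Fokker--Planck equation becomes
\begin{equation}\label{burgers}
v_t=\dot e+(Dv_x+Bv-v^2)_x ,
\end{equation}
or equivalently
\begin{equation}\label{Feq}
F_t=DF_{xx}+(B-2v)F_x-W''(F-e).
\end{equation}
Put
$\Phi(x,y,t)=\int_x^{-c}F_{\rm well}(z,t)\,dz
-\int_{-c}^yF_{\rm barrier}(z,-t)\,dz$.
Both densities have mass one, so
\begin{equation}\label{exact}
k(t)=D\Big/\int_{-2}^{c'}\!dx\int_{-c}^c\!dy\;e^{[V(y)-V(x)-\Phi(x,y,t)]/D}.
\end{equation}

\paragraph{A maximum principle.}
Let $\cL z=Dz_{xx}+\tilde Bz_x-iW''z$, where $i\ge1$ is a fixed integer and
$|\tilde B+W'|\le(A_0+A_c)/2$. In a fixed neighbourhood of each wall,
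$\tilde B$ points inwards with speed at least some $2\beta_0>0$, and
$W''\ge-C\sqrt D$. Elsewhere $W''\ge\beta$.

Let $x_m$ be the midpoint of the interval and $Z=1+\epsilon(x-x_m)^2$. For a
small fixed $\epsilon$ we have $-\cL Z\ge\beta$: the drift term gives this
near the walls, and the term $iW''Z$ gives it elsewhere. Let $\Xi$ be the sum
over the two walls $x_w$ of $e^{-\beta_0|x-x_w|/D}$. Then
$-\cL\Xi\ge\beta_0^2\Xi/(2D)-o^*(1)$.

With $\lambda_j=1+D^{-j}\Xi$ we conclude that
$-\cL(Z+D^{-j}\Xi)\ge\beta\lambda_{j+1}$. Consider the extrema of
$z/(Z+D^{-j}\Xi)$ for a stationary or time-periodic $z$. This gives
\begin{equation}\label{mp}
|(\partial_t-\cL)z|\le\delta\lambda_{j+1},\quad
|z|\le\delta D^{-j}\text{ at the walls}
\quad\Longrightarrow\quad|z|\le C\delta\lambda_j .
\end{equation}
Applied with $j=0$ to (\ref{burgers}) and (\ref{Feq}), it yields
\begin{equation}\label{apriori}
|v|\le CA\omega\ \text{ for small }\omega,\qquad
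|F|\le CA\ \text{ for small }A .
\end{equation}
To justify the hypothesis on $\tilde B=B-2v$, raise the amplitude of $e$
continuously from zero. The periodic solution varies continuously. As long as
the hypothesis holds, (\ref{apriori}) shows that it holds strictly, so it
persists. The second bound is valid for any smooth periodic force with
$|E|\le A$.

\paragraph{Expansion for $\omega\to0$.}
Treat $e\in[-A_0,A_0]$ as a parameter. Let $x_e$ minimize $W-ex$, and let
$\overline H$ be the mean of $H$ under the Gibbs density proportional to
$e^{-(W-ex)/D}$. Define $w=\cG H$ by
\begin{equation}\label{G}
Dw_x+Bw=\overline H-H,\qquad w=0\text{ at both walls}.
\end{equation}
The constant $\overline H$ is the only one compatible with both boundary
conditions. Let $\cS$ be the class of functions with
$|\partial_x^j\partial_e^lH|\le C_{jl}\lambda_j$ for all $j,l\ge0$, uniformly
in $D$. It is closed under products and under taking primitives in $x$.

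It is also closed under $\cG$. Differentiating (\ref{G}) $j+1$ times gives
\[
Dw^{(j+2)}+Bw^{(j+1)}-(j+1)W''w^{(j)}
=-H^{(j+1)}+O\Big(\sum_{l<j}|w^{(l)}|\Big).
\]
Equation (\ref{G}) also gives $w^{(j)}=O(D^{-j})$ at the walls. So (\ref{mp})
and induction bound the $x$-derivatives. The $e$-derivatives follow from the
identities
\[
\partial_e\cG H=\cG(\partial_eH+\cG H),\qquad
\partial_e\overline H=\overline{\partial_eH+\cG H},
\]
obtained by differentiating (\ref{G}). The second identity shows that
$\overline H$ has bounded $e$-derivatives for $H\in\cS$.

Define three functions in $\cS$ by
\[
w_1=\cG x,\qquad w_2=\cG\!\int\!w_1\,dx,\qquad
w_3=\cG\Big(w_1^2+\int\!\partial_ew_1\,dx\Big).
\]
By substitution, $\tilde v=\dot ew_1-\ddot ew_2-\dot e^2w_3$ satisfies
(\ref{burgers}) up to $O(A\omega^3\lambda_1)$. With $\tilde B=B-2v$ and
$i=1$, the difference $z=v-\tilde v$ obeys
\[
(\partial_t-\cL)z=-2\tilde v_xz+O(A\omega^3\lambda_1).
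\]
Since $|\tilde v_x|\le CA\omega\lambda_1$, (\ref{mp}) gives
$\|z\|_\infty\le CA\omega\|z\|_\infty+CA\omega^3$. Thus $z=O(A\omega^3)$, and
\[
\Phi=E(y-x)+\dot EY_1+\tfrac12\ddot EY_2+O(\dot E^2+A\omega^3),
\]
\[
Y_1=-\int_x^{-c}w_1+\int_{-c}^yw_1,\qquad
Y_2=2\int_x^{-c}w_2+2\int_{-c}^yw_2 .
\]
In each sum the first integral refers to the well, with $e=E$, and the second
to the barrier, with $e=-E$.

Let $b_0(E),b_1(E),b_2(E)$ be the means of $y-x$, $Y_1$, $Y_2$ under the
product of the two Gibbs densities. They have bounded derivatives, and
$b_0=D\partial_E\ln k_0\ge\beta$. Each Gibbs density is at most
$CD^{-1/2}e^{-\beta(x-x_e)^2/D}$. So a centred function $Y$ with Lipschitz
constant $\delta$ is sub-Gaussian, and the logarithm of the mean of $e^{Y/D}$
is $O(\delta^2/D)$. The $Y_j$ are uniformly Lipschitz, so (\ref{exact}) gives
\begin{equation}\label{logk}
D\ln k=D\ln k_0(E)+b_1\dot E+\tfrac12b_2\ddot E+O(\dot E^2+A\omega^3).
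\end{equation}

To find the limits of the $b_j$, let $D\to0$ in (\ref{G}). At interior points
other than $x_e$,
\[
w_1\to\frac{x-x_e}{W'(x)-e},\qquad
w_2\to\frac1{W'(x)-e}\int_{x_e}^x\frac{z-x_e}{W'(z)-e}\,dz .
\]
We use dominated convergence and integrate by parts with $t_E'=1/U_E'$. In
the well, for example,
\[
-\int_{x_-}^{-c}w_1\to-\int_{x_-}^{-c}(x-x_-)t_E'=\int_{x_-}^{-c}t_E,\qquad
2\int_{x_-}^{-c}w_2\to-2\int_{x_-}^{-c}(x-x_-)t_Et_E'=\int_{x_-}^{-c}t_E^2 .
\]
The barrier gives the same integrals over $(-c,x_0)$. Hence
$b_j\to\int_{x_-}^{x_0}t_E^j\,dx$ for $j=0,1,2$, uniformly in $E$. It follows
that $\Sigma_D:=b_2-b_1^2/b_0\to\Sigma$ uniformly.

The term $b_1\dot E$ in (\ref{logk}) is only a time shift. Put $\tau=b_1/b_0$
and $t=s-\tau(E(s))$. Taylor expansion of (\ref{logk}) gives
\[
k(t)\,dt=k_0(E)\,e^{\Psi}\,[1-\tau'(E)\dot E]\,ds,\qquad
\Psi=a\omega^2\big[\tfrac12\Sigma_D(Af)f''+O(Af'^2+\omega)\big],
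\]
where the right-hand sides are evaluated at time $s$. The total derivative
$k_0(E)\tau'(E)\dot E$ has mean zero. Therefore
\begin{equation}\label{mean}
\bar k(\omega)-\bar k(0)=\av{k_0(Af)\,(e^\Psi-1)\,(1+O(\omega))}.
\end{equation}

Suppose $a\omega^2\to0$, so that $\Psi\to0$ uniformly. We may assume that
either $A\to0$ or $a\to\infty$. In the second case the weight $k_0(Af)$
concentrates at $\pi/2$. In both cases the weighted mean of $Af'^2$ tends to
zero, and $\Sigma_D(Af)$ may be replaced by $\Sigma(A)$. So (\ref{mean})
equals $-M\omega^2+o(a\omega^2\bar r)$, which proves (i).

Suppose instead that $\omega\to0$ and $a\omega^2\ge\epsilon>0$, so that
$a\to\infty$. In a small fixed neighbourhood of $\pi/2$ we have
$\Psi\le-\beta\epsilon$. Outside it,
$k_0e^\Psi\le CRe^{-\beta a+Ca\omega^2}=o(\bar r)$. This proves (ii) when
$\omega\to0$. It remains to treat $\omega\ge\omega_0>0$.

\paragraph{Fast driving with $A\to0$.}
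By (\ref{apriori}) the drift in (\ref{Feq}) is $-W'+O(A)$. Apply the
Feynman--Kac formula over a fixed time $s_0$, from an interior point $x$. The
diffusion in that formula converges to the path $x_s$ with
$\dot x_s=-W'(x_s)$ started at $x$. The terminal term is
$O(Ae^{-\beta s_0})$, with $\beta$ depending on $x$. Letting $s_0\to\infty$
afterwards, we obtain
\[
F(x,t)=\int_0^\infty e(t-s)\,W''(x_s)\,e^{-\int_0^sW''(x_u)du}\,ds+o(A).
\]
The kernel equals $-\partial_sW'(x_s)/W'(x)$. Let $y_s$ be the path started
at $-c$. The substitution $x=y_u$ shows that the integral of the kernel, from
the minimum of $W$ to $-c$, is $W'(y_s)=-\dot y_s$. Adding the well and the
barrier gives
\[
\Phi(-1,0,t)=\int_{-1}^0E(t+t_0(x))\,dx+o(A).
\]
Since $|F|\le CA$, replacing $\Phi(x,y,t)$ by $\Phi(-1,0,t)$ in (\ref{exact})
changes $\ln k$ by $O(a\sqrt D+a^2D)=o(a)$. Thus
\begin{equation}\label{ls}
\ln\frac{k(t)}{r_k}=\frac1D\int_{-1}^0E(t+t_0(x))\,dx+o(a),
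\end{equation}
uniformly over smooth periodic forces with $|E|\le A$. This is the
logarithmic susceptibility of \cite{sdg}, here with a uniform error estimate.

Along a subsequence $\omega\to\omega_\infty\in(0,\infty]$, and
$\int_{-1}^0f(\theta+\omega t_0(x))\,dx$ converges uniformly to some
$f_*(\theta)$. For uniform $x$, the variable $t_0(x)$ has a positive density
on the whole line. If $\omega_\infty=\infty$, then $f_*=0$ by the
Riemann--Lebesgue lemma. Otherwise $f_*$ is an average of all translates of
$f$ with positive weight. In either case $\max f_*<1$, and Jensen's
inequality gives $\av{e^{af_*}}<\av{e^{af}}$ for each $a>0$. The first fact
proves (ii) when $a\to\infty$, since then $\ln(\bar r/r_k)\sim a$. The second
proves it when $a$ converges.

\paragraph{Fast driving with $A$ bounded below.}
Inside the barrier interval $W''>0$, so the ordinary maximum principle for
(\ref{Feq}) gives $|F|\le A$ there. The drift in (\ref{Feq}) is then bounded,
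and $A+F\ge0$ has the nonnegative source $W''(A+e)$.

Fix a closed interval of positive length inside $(-c,x_0(A_0))$. For a small
fixed $s_0$, the Feynman--Kac diffusion started there stays where
$W''\ge\beta$ up to time $s_0$, with probability at least $1/2$. On this
interval, therefore,
\[
A+F(x,t)\ge\beta\int_0^{s_0}[A+e(t-s)]\,ds\ge\beta'>0,
\]
uniformly in $t$ and in $\omega\ge\omega_0$. It follows that
\[
\frac1{g(-c,t)}=\int_{-c}^c\exp\frac1D\Big[U_A(y)-U_A(-c)
+\int_{-c}^y\big(A+F(z,-t)\big)dz\Big]dy\ \ge\ e^{[h(c)-h(-c)+\beta]/D}.
\]
With the bound on $\phi$ in Lemma \ref{l4}, this gives
$\bar k=o^*(R)=o(\bar r)$. Proposition \ref{p2} is proved. \qed

\subsection{The resonance as a balance of the two time scales}\label{s:bal}

\begin{proof}[Proof of Theorem \ref{th1}]
Take $n_0=\nu(0)$, so that $n_0\sim\bar r$ by Lemma \ref{l4}. Since $\nu$ is
even, Lemma \ref{l3} provides an $N_1\ge0$ with
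\begin{equation}\label{taylor}
\nu(\omega)=n_0+\tfrac12\nu''(0)\omega^2+O(D^{-N_1}R\omega^3).
\end{equation}
Put $\omega_1=D^{N_1+1}$, and recall that $M\ge\beta R$. For
$\omega\ge\omega_1$ the error in Lemma \ref{l4} is $o(M\omega^2)$. So if also
$a\omega^2\to0$, Proposition \ref{p2}(i) gives
\begin{equation}\label{nu}
n_0-\nu(\omega)\sim M\omega^2 .
\end{equation}
Comparing (\ref{taylor}) and (\ref{nu}) at $\omega_1$ gives
$\nu''(0)\sim-2M$. Then (\ref{taylor}) extends (\ref{nu}) to all
$0<\omega\le\omega_1$.

Now $n_0-\bar n=(n_0-\nu)+Q$. For $D^{-N}R\le\omega\le R^{1/4}$ we add
(\ref{nu}) and (\ref{q2}). The error $o^*(R^2)$ is negligible, because
\[
K/\omega^2+M\omega^2\ge2\sqrt{KM}\asymp R^2/\sqrt a .
\]
So (\ref{shape}) holds on this whole interval. At $\omega_*=(K/M)^{1/4}$ it
gives $n_0-\bar n=O(R^2)$.

Outside this interval the deficit is much larger. For $\omega\le D^{-N}R$ it
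is at least $D^{N'}R$, by (\ref{q1}) and (\ref{nu}). For
$\omega\ge R^{1/4}$ it is at least $\beta R^{3/2}$, by (\ref{nu}),
Proposition \ref{p2}(ii), Lemma \ref{l4} and (\ref{q3}). The global maximum
is therefore attained inside the interval. There
\[
n_0-\bar n\sim\sqrt{KM}\,\big[(\omega_*/\omega)^2+(\omega/\omega_*)^2\big],
\]
so every maximizer satisfies $\wres\sim\omega_*$.
\end{proof}

\subsection{Dependence on the amplitude}

Take the sinusoidal drive and fix $a$. Then $\rho\sim r_ke^{a\sin\theta}$,
and (\ref{sigma0}) gives $M\sim\pi^2aI_1(a)r_k/12$, where $I_j$ are the
modified Bessel functions. With $\gamma$ restored, Theorem \ref{th1} reads
\begin{equation}\label{sqrt}
\wres\sim\Omega(a)\Big(\frac{r_k}\gamma\Big)^{1/2},\qquad
\Omega(a)^4=\frac{48}{\pi^2aI_1(a)}
\Big\langle\cosh(a\cos\theta)
\Big[\int_0^\theta\sinh(a\cos u)\,du\Big]^2\Big\rangle .
\end{equation}
For small $a$ the average is $\frac12a^2[1+\frac38a^2+O(a^4)]$, and so
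\[
\Omega(a)=(48/\pi^2)^{1/4}\big[1+a^2/16+O(a^4)\big],\qquad
(48/\pi^2)^{1/4}\approx1.485 .
\]
Thus the scaling found numerically in \cite{zec} is correct, and its
prefactor varies slowly at small $a$. The maximal amplification $\bar n/r_k$
tends to $I_0(a)=1+a^2/4+\dots$. The quadratic coefficients fitted in
\cite{zec} were $0.21$ at $D=0.06$ and $0.245$ at $D=0.04$.

At large $a$ the amplitude matters greatly. For $\mu<\infty$ and
$a\to\infty$, equation (\ref{large}) gives
\begin{equation}
\wres\sim\Big[\frac\pi{3d\,\Sigma(A)}\Big]^{1/4}
\Big[\frac{D\,r(A)}{\gamma Af_2}\Big]^{1/2}.
\end{equation}
For the sinusoidal drive, $\Omega(a)\sim(2/\pi)^{1/4}a^{-1/2}e^{a/2}$ as
$a\to\infty$. At fixed $A$, the Arrhenius exponent of $\wres$ is half of the
\emph{lowest} barrier reached during a cycle. The resonant frequency then
exceeds $(r_k/\gamma)^{1/2}$ by an exponentially large factor.

\subsection{Dependence on the waveform: the stepwise drive}

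\begin{proof}[Proof of Theorem \ref{th2}]
Sections \ref{s:red}--\ref{s:slow} already cover this case, so only
Proposition \ref{p2} has to be replaced. Smooth each switch of the force over
a time interval whose length tends to zero at fixed $D$. The drifts are
uniformly bounded, so parabolic H\"older estimates and uniqueness show that
the two periodic densities converge uniformly. Estimates on $k$ that are
uniform in the smoothing therefore hold for the stepwise force. This applies
to (\ref{ls}). The Jensen argument after (\ref{ls}) then gives
$\limsup\bar k(\omega)/\bar k(0)<1$ for $\omega\ge\omega_0$.

Let $\omega\to0$. By (\ref{apriori}), $|v|\le CA$. Between switches
$\dot e=0$, and comparison with the supersolution $CAZe^{-\beta s}$ gives
$|v|\le CAe^{-\beta s}$ at a time $s$ after a switch. On the barrier, time is
reversed. Hence (\ref{exact}) yields
\[
\big|\ln[k(t)/k_0(E(t))]\big|\le Ce^{-\beta s(t)},
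\]
where $s(t)$ is the distance from $t$ to the nearest switch.

At a fixed signed distance $t$ from an upward or a downward switch,
(\ref{ls}) gives $k/r_k\to e^{\pm a(2y-1)}$. Here $y\in(0,1)$ is defined by
$t_0(-y)=-t$, so that $dt=dy/[y(1-y^2)]$. Each period contains one switch of
each kind. Dominated convergence gives
\begin{equation}\label{lin}
\bar k(0)-\bar k(\omega)\sim\frac{\omega r_k}{2\pi}
\int_{-\infty}^\infty2\{\cosh a-\cosh[a(2y-1)]\}\,dt
=\frac{r_k\Lambda(a)}\pi\,\omega .
\end{equation}
By Lemma \ref{l4} the same relation holds for $\nu(0)-\nu(\omega)$ when
$\omega\ge D^5$. By Lemma \ref{l3} it extends to all smaller $\omega$.

The function $G$ is now a triangular wave, with slopes asymptotic to
$\pm2r_k\sinh a$. Thus $K\sim(\pi^2/3)r_k^3\cosh a\sinh^2a$. Adding
(\ref{q2}) gives the stated shape of the peak. The function
$K/\omega^2+r_k\Lambda\omega/\pi$ is smallest at
$\omega^3=2\pi K/(r_k\Lambda)$, where it is $O(R^{5/3})$. As in Section
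\ref{s:bal}, the deficit is at least $D^{N'}R$ for $\omega\le D^{-N}R$, and
at least $\beta R^{5/4}$ for $\omega\ge R^{1/4}$. This proves
(\ref{twothirds}).
\end{proof}

The exponent changes because each switch costs a fixed mean number of jumps,
which makes the loss linear in $\omega$. As $a\to0$ we have
$\Lambda\sim2a^2\ln2$, and the prefactor in (\ref{twothirds}) tends to
$[\pi^3/(3\ln2)]^{1/3}\approx2.46$.

\section{Conclusions}

We have determined the weak-noise position and shape of the global maximum of
the jump rate. For smooth drives, depletion of the wells costs $K/\omega^2$
and the change of the force during a jump costs $M\omega^2$. Their balance
proves the square-root law of \cite{zec} at fixed $A/D$, supplies its
prefactor, and extends it to every subthreshold amplitude. For the stepwise
drive the second loss is linear in $\omega$, and the exponent $1/2$ becomes
$2/3$. The asymptotic formulas do not depend on where in the range
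(\ref{ell}) a jump is registered.

The results are limits as $D\to0$, and we have not estimated the corrections
at a given noise level. The stepwise drive has been treated only at fixed
$A/D$. The crossover between the two exponents, when $\mu$ grows as $D$
decreases, is left open.

\end{document}
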